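\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bN}{{\bf N}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}
\title{On not hearing the weights of weighted projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Does the Laplace spectrum of a K\"ahler metric on a weighted projective plane determine the weights? Abreu, Dryden, Freitas and Godinho conjectured that it does. We show that this fails completely if smoothness is given up at one point: all weighted projective planes carry mutually isospectral K\"ahler metrics which have continuous potentials and are smooth away from a single prescribed point. For metrics that are smooth everywhere, we find exactly what the heat invariants of all orders, together with any finite number of eigenvalues on functions, say about the weights. In particular, the heat invariants on forms of all degrees determine the sum and the product of the weights, and nothing more. The conjecture for everywhere smooth metrics remains open.
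\end{abstract}

\subjclass[2020]{Primary 58J53; Secondary 58J50, 53C55}
\keywords{Laplace spectrum, heat invariants, K\"ahler orbifolds, weighted projective planes}
\maketitle

\section{Introduction}

An orbifold is modeled locally on quotients of Euclidean space by finite groups, and a basic problem is to decide what its Laplace spectrum says about these groups. We study this problem for compact K\"ahler orbifolds, and especially for the weighted projective planes $\C P^2(\bN)$, where the weights $\bN=(N_1,N_2,N_3)$ are pairwise relatively prime and are the orders of the local groups.

Most positive results in inverse spectral geometry start from the \emph{heat invariants}, the coefficients in the small-time expansion of the heat trace. They are particularly effective for K\"ahler metrics, because several of the curvature integrals involved are then topological. They enter, for instance, the recent proof by Liu and Xu \cite{LX} that complex projective space is spectrally determined among K\"ahler manifolds. In the opposite direction, Colin de Verdi\`ere \cite{CdV} prescribed any finite part of the spectrum of a Riemannian manifold of dimension at least three, and Lohkamp \cite{Lo} did so while also prescribing the volume and certain curvature integrals.

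For orbifolds, isospectral spaces can have different isotropy groups \cite{SSW}, even of different maximal order \cite{RSW}, but only finitely many groups occur in an isospectral family with a lower Ricci bound \cite{St}. Abreu, Dryden, Freitas and Godinho \cite{ADFG} considered arbitrary K\"ahler metrics on $\C P^2(\bN)$. They proved that the spectrum on functions and the orbifold Euler characteristic together determine $\bN$. They also stated that the spectra on $0$- and $1$-forms determine $\bN$, and conjectured that the spectrum on functions suffices. For the quotient of the round metric, Guillemin, Uribe and Wang \cite{GUW} recovered the weights in many cases from the wave trace.

Our first result shows that the conjecture fails as badly as it can if the metric is allowed to be singular at one point (see \S\ref{sec:proof1}).

\begin{maintheorem}\label{thm:1}
Let $(M_i,\omega_i)$ be a finite or countable family of compact K\"ahler orbifolds of complex dimension at least two, and choose a point $o_i$ in each $M_i$. If the family is infinite, scale the $\omega_i$ so that their first positive eigenvalues tend to infinity. Then there are functions
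$\varphi_i\in C^0(M_i)\cap C^\infty(M_i\setminus\{o_i\})$ such that
\begin{enumerate}[\rm(a)]
\item $\omega_i+\ddb\varphi_i$ is a K\"ahler metric on $M_i\setminus\{o_i\}$ whose metric completion is homeomorphic to $M_i$;
\item the Laplacians of these metrics, acting on functions, all have the same discrete spectrum, with multiplicities.
\end{enumerate}
In particular, a single sequence is the spectrum of such a metric on every weighted projective plane.
\end{maintheorem}

If $o_i$ is a cone point, we obtain a K\"ahler metric on the regular part with continuous local potentials, a type of metric familiar from the study of singular varieties \cite{EGZ}. If $o_i$ is a regular point, the metric is a smooth orbifold metric near every cone point.

For metrics that are smooth everywhere we have not been able to prove or disprove the conjecture. We can, however, say exactly how far the heat invariants go (see \S\ref{sec:proof2}). Put
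\[
b(\bN):=\frac{(N_1+N_2+N_3)^2}{N_1N_2N_3}.
\]

\begin{maintheorem}\label{thm:2}
Let $M:=\C P^2(\bN)$ and $M':=\C P^2(\bN')$, and let $k\geq0$.
\begin{enumerate}[\rm(a)]
\item There are smooth orbifold K\"ahler metrics on $M$ and $M'$ with the same heat invariants of all orders on functions, and the same first $k$ eigenvalues on functions, if and only if $b(\bN)=b(\bN')$.
\item There are such metrics which, in addition, have the same heat invariants of all orders on $p$-forms for every $p$, if and only if $\bN$ and $\bN'$ have the same sum and the same product.
\end{enumerate}
\end{maintheorem}

Part (a) applies to the manifold $\C P^2$ and the singular orbifold $\C P^2(1,1,4)$. Part (b) applies to $\C P^2(2,13,21)$ and $\C P^2(3,7,26)$. The latter example conflicts with the argument in \cite{ADFG} which derives the weights from the heat invariants on $0$- and $1$-forms. The reason is an incorrect formula there for the contribution of a cone point on forms (cf.\ Remark~\ref{rmk:error}). By Theorem~\ref{thm:2}, higher heat invariants cannot repair that argument.

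The proofs use three tools. First, for a generic metric in a K\"ahler class, finitely many eigenvalues can be moved independently. This is a K\"ahler counterpart of results of Uhlenbeck \cite{U} and of Privat and Sigalotti \cite{PS}. Second, one can insert a prescribed eigenvalue by changing the K\"ahler potential in a small ball. The idea of attaching small rooms through narrow passages is classical; it was used to prescribe essential spectra in \cite{HSS}, and the accompanying stability argument comes from \cite{CdV}. Small eigenvalues of K\"ahler metrics were produced by a similar ansatz in \cite{AF,LS}. Third, we compute how the contribution of a cone point to each heat invariant depends on the highest derivatives of the potential.

The paper proceeds as follows. Section~\ref{sec:prelim} fixes notation and recalls the first variation of an eigenvalue. The three tools are developed in \S\ref{sec:free}, \S\ref{sec:rooms} and \S\ref{sec:heat}. In \S\ref{sec:main} we prove both theorems and give examples.

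\section{Preliminaries}\label{sec:prelim}

\subsection{K\"ahler orbifolds and their eigenvalues}
Our orbifolds are compact, connected and effective, of complex dimension $m\geq2$. A function or tensor is \emph{smooth} if its lifts to orbifold charts are smooth. We do not distinguish between a K\"ahler metric $g$ and its form $\omega=\sqrt{-1}\,g_{j\bar k}\,dz_j\wedge d\bar z_k$. If $\omega+\ddb\varphi$ is positive, we call the corresponding metric $g_\varphi$. The smooth metrics $g_\varphi$ make up the \emph{K\"ahler class} of $g$, which we topologize by smooth convergence of potentials.

\begin{example}
For pairwise relatively prime positive integers $N_1,N_2,N_3$, the orbifold $\C P^2(\bN)$ is the quotient of $\C^3\setminus\{0\}$ by the action of $\C^*$ with these weights. Its only possible singularities are the three coordinate points. Near $[0:0:1]$ it is $\C^2/\Z_{N_3}$, where the group acts with weights $(N_1,N_2)$, and similarly at the other two points. Its Betti numbers are those of $\C P^2$, and by \cite[\S3]{ADFG} every K\"ahler form on it satisfies
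\begin{equation}\label{eq:chern}
\int c_1^2=b(\bN),\qquad \int c_2=\sum_i\frac1{N_i},\qquad
\int c_1\wedge\omega=\sqrt{2\,b(\bN)\vol}.
\end{equation}
\end{example}

We write $0=\la_0<\la_1\leq\la_2\leq\cdots$ for the eigenvalues on functions. They are given by the min-max formula
\begin{equation}\label{eq:minmax}
\la_j(g)=\inf_{\dim E=j+1}\ \max_{0\neq u\in E}\ \frac{\int|\nabla u|^2}{\int u^2}.
\end{equation}
Smooth functions vanishing near a given finite set are dense in $H^1$, so it is enough to use subspaces $E$ of such functions. If $e^{-\eps}g\leq g'\leq e^{\eps}g$ on the support of $u$, the two Rayleigh quotients of $u$ agree up to a factor $e^{(2m+1)\eps}$.

For a metric defined only on $M\setminus\{o\}$, the Laplacian means the Friedrichs extension from $C_c^\infty(M\setminus\{o\})$. If the numbers \eqref{eq:minmax}, computed with $E\subset C_c^\infty(M\setminus\{o\})$, tend to infinity, then its spectrum is discrete and consists of these numbers.

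\subsection{First variation}
For a real function $f$, let $H_f=(f_{j\bar k})$ be its complex Hessian. We use $g$ to regard Hermitian forms as endomorphisms, and write $\langle H,H'\rangle=\tr(HH')$. Then $\Delta f=-2\tr H_f$ and $|\nabla f|^2=2g^{j\bar k}f_jf_{\bar k}$.

A dot denotes the derivative at $s=0$ along $g_{s\varphi}$. Thus $\dot g=H_\varphi$ and $\dot\Delta f=2\langle H_\varphi,H_f\rangle$. Suppose that an eigenfunction $f$ and its eigenvalue $\nu$ depend smoothly on $s$. Differentiating $\Delta f=\nu f$ and pairing with $f$ gives $\dot\nu\int f^2=2\int f\langle H_\varphi,H_f\rangle$. In a unitary frame, the K\"ahler condition gives $f_{k\bar\jmath,\bar k}=-\frac\nu2f_{\bar\jmath}$ and $f_{k\bar\jmath,j}=-\frac\nu2f_k$. Two integrations by parts then yield the formula of \cite{AJK}:
\begin{equation}\label{eq:var}
\dot\nu\int_M f^2=\int_M\varphi\,L(f),\qquad
L(f):=2|H_f|^2-\nu|\nabla f|^2+\tfrac12\nu^2f^2.
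\end{equation}

\section{Independence of eigenvalues in a K\"ahler class}\label{sec:free}

\begin{definition}
Let $\Lambda>0$. A smooth K\"ahler metric is \emph{$\Lambda$-free} if $\Lambda$ is not an eigenvalue, the eigenvalues in $(0,\Lambda)$ are simple, and the functions $L(f)$ attached to their eigenfunctions are linearly independent.
\end{definition}

By \eqref{eq:var}, near a $\Lambda$-free metric the list of eigenvalues in $(0,\Lambda)$ is an open map on the K\"ahler class. It is a local diffeomorphism on a suitable finite-dimensional space of potentials. Since the $L(f)$ are continuous, these potentials can be chosen to vanish near any given finite set.

\begin{proposition}\label{prop:free}
In every K\"ahler class, the $\Lambda$-free metrics form an open dense set.
\end{proposition}

The point is that an identity valid on an open set of metrics can be differentiated in rapidly oscillating directions. In the next two lemmas, $\cU$ is an open subset of the K\"ahler class, and $f_1,\dots,f_n$ are real eigenfunctions with positive eigenvalues $\nu_1,\dots,\nu_n$. They, and all coefficients, are assumed to depend smoothly on $g\in\cU$ along lines of potentials. The coefficients are constant on $M$. We abbreviate $H_a=H_{f_a}$.

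\begin{lemma}\label{lem:osc}
Suppose that, for every $g\in\cU$,
\begin{equation}\label{eq:rel}
\sum_a\left(\alpha_a|H_a|^2+\beta_a|\nabla f_a|^2+\gamma_af_a^2\right)=0\quad\text{on }M.
\end{equation}
Then, for every $g\in\cU$,
\begin{equation}\label{eq:rel2}
\sum_a\left(\frac{\alpha_a}{2(m+1)}\left(\nu_a^2f_a^2-4m|H_a|^2\right)-\beta_a|\nabla f_a|^2\right)=0\quad\text{on }M.
\end{equation}
\end{lemma}

\begin{proof}
Fix $g\in\cU$ and a holomorphic chart in the regular part. Let $\chi$ be a cutoff function in the chart and $\ell$ a nonzero real linear function. We differentiate \eqref{eq:rel} in the direction $\varphi_R=R^{-2}\chi\cos(R\ell)$ and let $R\to\infty$. Write $(\ell_j\ell_{\bar k})=|\partial\ell|^2\,\Pi$, so that $\Pi$ is an orthogonal projection of rank one. Then
\[
\dot g=s_R\Pi+O(R^{-1}),\qquad s_R:=-\chi|\partial\ell|^2\cos(R\ell).
\]

Put $v_a=\langle\Pi,H_a\rangle\varphi_R$. It tends to zero in $C^1$, and $H_{v_a}=s_R\langle\Pi,H_a\rangle\Pi+O(R^{-1})$. Hence $(\Delta-\nu_a)v_a=-\dot\Delta f_a+O(R^{-1})$. By \eqref{eq:var} we have $\dot\nu_a\to0$, and therefore $(\Delta-\nu_a)(\dot f_a-v_a)\to0$ in $L^2$. The elliptic estimate shows that $\dot f_a-v_a$ is the sum of a $\nu_a$-eigenfunction and a term tending to zero in $H^2$.

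The derivative of \eqref{eq:rel} thus has the form $s_RS+w_R+o(1)=0$ in $L^2$, where
\[
S=\sum_a\Big(2\alpha_a\big(\langle\Pi,H_a\rangle^2-\langle\Pi,H_a^2\rangle\big)
-2\beta_a\langle\Pi,\partial f_a\otimes\bar\partial f_a\rangle\Big).
\]
The term $w_R$ collects the derivatives of the coefficients and the contributions of the eigenfunctions just mentioned. It lies in a finite-dimensional space independent of $R$. Since $s_RS$ tends weakly to zero, so does $w_R$, and hence $w_R\to0$ in norm. It follows that $s_RS\to0$ in norm, which forces $\chi S=0$.

At a given point, $\Pi$ ranges over all rank one projections as $\ell$ varies. The average of $\Pi$ is $I/m$, and the average of $\langle\Pi,H\rangle^2$ is $((\tr H)^2+|H|^2)/(m(m+1))$. Averaging $mS=0$ and using $\tr H_a=-\nu_af_a/2$ gives \eqref{eq:rel2} on the regular part, hence everywhere.
\end{proof}

\begin{lemma}\label{lem:squares}
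If $\sum_ac_aL(f_a)=0$ for every $g\in\cU$, then $\sum_{a:\,\nu_a=\nu}c_af_a^2=0$ for every $g\in\cU$ and every number $\nu$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:osc} gives
\[
\sum_ac_a\left(\frac{\nu_a^2f_a^2-4m|H_a|^2}{m+1}+\nu_a|\nabla f_a|^2\right)=0.
\]
Adding $2m/(m+1)$ times the hypothesis removes the Hessians:
\[
\sum_ac_a\left(\nu_a^2f_a^2-\frac{m-1}{m+1}\,\nu_a|\nabla f_a|^2\right)=0.
\]
When all the $\alpha_a$ vanish, Lemma~\ref{lem:osc} says that the two remaining sums in \eqref{eq:rel} vanish separately. Thus $\sum c_a\nu_a^2f_a^2=0$ on $\cU$.

Now suppose that $\sum c_a\nu_a^jf_a^2=0$ on $\cU$. Applying $\Delta$ gives $\sum c_a\nu_a^j(\nu_af_a^2-|\nabla f_a|^2)=0$, and separating again gives $\sum c_a\nu_a^{j+1}f_a^2=0$. So these sums vanish for all $j\geq2$. The $\nu_a$ are positive, and a Vandermonde determinant completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
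Openness follows from the continuous dependence of eigenvalues, and of eigenfunctions with simple eigenvalue, on the metric.

Let $\cU$ be any nonempty open set. Shrinking it, we find $n$ such that $\Lambda<\la_n<\la_{n+1}$ on $\cU$. We shrink it again around a metric with the largest number of distinct values among $\la_1,\dots,\la_n$. Their multiplicities are then constant on $\cU$, so the eigenspaces vary smoothly and locally have smooth bases.

Suppose that $f_1,f_2$ are independent unit eigenfunctions with the same eigenvalue throughout $\cU$. By \eqref{eq:var}, $L(f_1)=L(f_2)$. Lemma~\ref{lem:squares} gives $(f_1-f_2)(f_1+f_2)=0$. This contradicts unique continuation on the regular part, which is connected. Hence $\la_1,\dots,\la_n$ are simple on $\cU$.

Let $f_1,\dots,f_n$ be their eigenfunctions. Shrink $\cU$ around a metric where the span of the $L(f_a)$ has maximal dimension. If this dimension were less than $n$, Cramer's rule would give a nontrivial relation $\sum c_aL(f_a)=0$ with smooth coefficients. Lemma~\ref{lem:squares} would then give $c_af_a^2=0$ for every $a$, which is absurd. So the $L(f_a)$ are independent, and $(\la_1,\dots,\la_n)$ is an open map on $\cU$. A last perturbation makes all its entries different from $\Lambda$.
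\end{proof}

\section{Inserting eigenvalues}\label{sec:rooms}

\subsection{A K\"ahler room}
Consider a ball in $\C^m$ with the flat form $\ddb(|z|^2/2)$. Write the round metric of $S^{2m-1}$ as $\theta^2+h$, where $\theta$ is the standard contact form. Given $\mu>0$ and a small $\delta>0$, choose a smooth function $\beta_\delta\geq0$ of integral one, supported in $(\delta,\delta+\delta^2)$. Define $\Theta$ by
\[
\frac1{\Theta(x)}=\frac1{2x}+\frac{m}{\mu\delta^m}\,x^{m-1}\beta_\delta(x).
\]
Let $x$ and $F$ be the functions of $s=\log|z|$ which satisfy $dx/ds=\Theta(x)$ and $dF/ds=2x$, and which both equal $|z|^2/2$ where $|z|^2\geq4\delta$. Near the origin $x$ is a positive multiple of $|z|^2$ and $F-x$ is constant, so $F$ is smooth. The form $\ddb F=d(x\theta)$ is K\"ahler, with metric
\begin{equation}\label{eq:room}
\frac{dx^2}{\Theta}+\Theta\,\theta^2+2x\,h.
\end{equation}
We say that we have added a \emph{room} of frequency $\mu$ and size $\delta$. The potential has changed only in the ball $|z|^2\leq4\delta$, and by at most
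\begin{equation}\label{eq:pot}
2\delta+\int_0^{2\delta}\frac{2x\,dx}{\Theta}\ \leq\ 4\delta+\frac{2m(1+\delta)^m}{\mu}.
\end{equation}

The region $\mathcal R=\{x<\delta\}$ is isometric to a Euclidean ball of radius $r=\sqrt{2\delta}$. By Cauchy--Schwarz, the passage $\mathcal P=\{\delta\leq x\leq\delta+\delta^2\}$ has length $\int\Theta^{-1/2}dx=O(\sqrt\delta)$. So the whole modified ball has diameter $O(\sqrt\delta)$.

The volume form of \eqref{eq:room} is $c_mx^{m-1}dx\,d\sigma$, where $d\sigma$ is the round probability measure and $c_m$ is a constant. Put
\[
V:=\vol(\mathcal R)=\frac{c_m\delta^m}{m},\qquad
\rho:=\int_\delta^{\delta+\delta^2}\frac{dx}{c_mx^{m-1}\Theta}.
\]
As $\delta\to0$, locally uniformly in $\mu$, we have
\begin{equation}\label{eq:res}
\rho V\to1/\mu,\qquad\vol(\mathcal P)/V\to0.
\end{equation}

\begin{lemma}\label{lem:room}
Let $g_t$ be a compact family of smooth K\"ahler metrics which are flat and independent of $t$ near distinct regular points $q_1,\dots,q_d$. Add rooms of size $\delta$ and frequencies $\mu_1,\dots,\mu_d$ at these points. As $\delta\to0$, the $j$-th eigenvalue of the new metric tends to the $j$-th element of the list obtained by adjoining $\mu_1,\dots,\mu_d$ to the spectrum of $g_t$. The convergence is uniform in $t$ and locally uniform in the $\mu_a$.
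\end{lemma}

\begin{proof}
It suffices to consider a sequence along which $\delta\to0$ and the other parameters converge. We write the proof for one room, since several rooms contribute separate terms of the same form. The proposed limit is the spectrum of the quadratic form
\[
\mathcal Q(u,c)=\int_M|\nabla u|^2+\mu c^2\quad\text{on }L^2(M)\oplus\R.
\]
Let $\mathcal E$ be the complement of $\mathcal R\cup\mathcal P$. The metric is unchanged there.

For the upper bound, we use in \eqref{eq:minmax} functions vanishing near $q_1$, together with one further function. It equals $V^{-1/2}$ on $\mathcal R$, vanishes on $\mathcal E$, and is affine in $\int dx/(x^{m-1}\Theta)$ on $\mathcal P$. Its energy is $1/(\rho V)\to\mu$, and its norm tends to one, by \eqref{eq:res}. For small $\delta$ its support is disjoint from those of the others. This proves the upper bound.

For the lower bound, let $u$ run through a sequence of functions of bounded norm and energy. Extend $u|_{\mathcal E}$ across the Euclidean hole to a function $\tilde u$ on the original orbifold, by rescaling a fixed linear extension operator from an annulus which preserves constants. The $\tilde u$ are bounded in $H^1$. Let $u_-$ and $u_+$ be the means of $u$ over the inner and outer boundary spheres of $\mathcal P$, and put $c=V^{1/2}u_-$. We make three estimates.

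First, the Poincar\'e inequality on $\mathcal R$ gives $\int_{\mathcal R}(u-u_-)^2=O(r^2)$. Hence $c$ is bounded and $\int_{\mathcal R}u^2=c^2+o(1)$.

Second, the trace inequality on $\mathcal R$ shows that the mean of $u^2$ over $\partial\mathcal R$ is $O(1/V)$. By Cauchy--Schwarz along rays, its mean over any level sphere in $\mathcal P$ is $O(1/V+\rho)=O(1/V)$. Hence $\int_{\mathcal P}u^2\to0$.

Third, integration along rays in $\mathcal E$ gives $u_+=O(r^{1-m})$, so that $V^{1/2}u_+\to0$. Hence
\[
\int_{\mathcal P}|\nabla u|^2\geq\frac{(u_--u_+)^2}{\rho}=\mu c^2+o(1).
\]

Along a subsequence, $(\tilde u,c)$ converges to some $(u_\infty,c_\infty)$, weakly in $H^1\oplus\R$ and strongly in $L^2\oplus\R$. The estimates show that $\int u^2\to\|u_\infty\|^2+c_\infty^2$ and $\liminf\int|\nabla u|^2\geq\mathcal Q(u_\infty,c_\infty)$. The map $u\mapsto(\tilde u,c)$ is linear. We may therefore apply this to the span of the first $j+1$ eigenfunctions, and the min-max formula for $\mathcal Q$ gives the lower bound.
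\end{proof}

\subsection{Attaining exact values}
We now combine rooms with Proposition~\ref{prop:free}. Below, $C^l$ norms refer to a fixed background metric.

\begin{proposition}\label{prop:insert}
Let $g$ be $\Lambda$-free and let $\Lambda'\geq\Lambda$. Let $a=(a_1<\dots<a_n)$ be a list in $(0,\Lambda)$ containing all the eigenvalues of $g$ in that interval, and let $\mu_0>0$ be a lower bound for its other entries. Let $U$ be the $g$-ball of radius $r_0$ about a point $o$, and let $K\subset U\setminus\{o\}$ be a closed ball in the regular part. Fix $\eps>0$ and $l\geq0$. Let $\cV$ be the set of smooth metrics $g_\varphi$ such that
\begin{enumerate}[\rm(i)]
\item on the closure of $M\setminus K$, we have $\|\varphi\|_{C^l}<\eps$ and $e^{-\eps}g<g_\varphi<e^\eps g$;
\item $\sup_M|\varphi|<\eps+3m/\mu_0$;
\item every point of $\overline U$ is at $g_\varphi$-distance less than $2r_0$ from $o$;
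\item $\la_n(g_\varphi)<\Lambda<\la_{n+1}(g_\varphi)$.
\end{enumerate}
Then the lists $(\la_1,\dots,\la_n)$ of the $\Lambda'$-free metrics in $\cV$ include an open dense subset of a neighborhood of $a$ in $\R^n$.
\end{proposition}

\begin{proof}
Suppose that $d$ entries of $a$ are not eigenvalues of $g$. Choose $d$ distinct points in the interior of $K$. Since $g$ is $\Lambda$-free, there is a family $g_t$ through $g$, with $t$ near $0\in\R^{n-d}$ and potentials vanishing near these points, on which the eigenvalues in $(0,\Lambda)$ are local coordinates. Let $\mu\in\R^d$ vary near the remaining entries of $a$, and let $G(t,\mu)$ be the combined list in increasing order. The entries of $a$ are distinct, so $G$ maps a small closed ball $D$ diffeomorphically onto a neighborhood of $a$. By Brouwer's theorem, there is an open neighborhood $W$ of $a$ which is covered by every continuous map on $D$ sufficiently close to $G$.

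At each chosen point there are holomorphic coordinates in which $\omega=\ddb(|z|^2/2+\psi)$, with $\psi=O(|z|^3)$. Subtracting $\chi(z/\eta)\psi$ from the potential, where $\chi$ is a cutoff equal to one near $0$, makes all the $g_t$ flat near that point. This change is $O(\eta)$ in $C^2$. We then add rooms of size $\delta$ and frequencies $\mu$.

Choose first $D$, then $\eta$, then $\delta$ sufficiently small. By \eqref{eq:pot}, the diameter bound and Lemma~\ref{lem:room}, all the resulting metrics lie in $\cV$, and their lists of eigenvalues form a continuous map on $D$ as close to $G$ as we wish. So the image of $\cV$ under $(\la_1,\dots,\la_n)$ contains $W$.

The set $\cV$ is open. By Proposition~\ref{prop:free}, its $\Lambda'$-free members form an open dense subset. The image of this subset is dense in $W$ by continuity, and it is open because $\la_n<\Lambda'$.
\end{proof}

\section{Heat invariants}\label{sec:heat}

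In this section $m=2$, the singularities are isolated, and all metrics are smooth. Let $Z_p(t)$ be the heat trace on $p$-forms. We use the following expansion; see \cite{Don,DP}, \cite[\S1.8]{Gi} for the local theory and \cite{DGGW,GG} for orbifolds. As $t\to0^+$,
\begin{equation}\label{eq:heat}
Z_p(t)\sim\sum_{j\geq0}\fa_j(\Delta_p)\,t^{j-2}
=\sum_{j\geq0}t^{j-2}\int_Mu_j^p
+\sum_{x}\frac1{|\Gamma_x|}\sum_{1\neq\gamma\in\Gamma_x}\sum_{j\geq0}t^j\,b_j^p(\gamma),
\end{equation}
where $x$ runs over the cone points, $\Gamma_x$ is the local group, and
\begin{equation}\label{eq:b0}
b_0^p(\gamma)=\frac{\tr\Lambda^p\gamma}{\det_\R(I-\gamma)}.
\end{equation}
In a chart where the group acts linearly, $u_j^p$ and $b_j^p$ are universal polynomials in the derivatives of the metric, with coefficients depending smoothly on the metric. Each monomial contains $2j$ derivatives in all, and $b_j^p$ is evaluated at $x$. The expansions may be differentiated in parameters.

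The heat trace $Z_K$ of the Laplacian $\Delta_K$ on $(2,0)$-forms has an expansion of the same kind. On $\C P^2(\bN)$, the Dolbeault and de Rham complexes give
\begin{equation}\label{eq:susy}
Z_1=2(Z_0+Z_K-1),\qquad Z_2=2Z_1-2Z_0+3,\qquad Z_{4-p}=Z_p.
\end{equation}
So $Z_0$ and $Z_K$ determine all the $Z_p$.

\subsection{The first three invariants}
Let $\tau$ be the scalar curvature. The invariants $\fa_0$ and $\fa_1$ are universal multiples of the volume and of $\int\tau=4\pi\int c_1\wedge\omega$, with nonzero factors in the case of functions. By \eqref{eq:chern}, on $\C P^2(\bN)$ they determine the volume and $b(\bN)$, and are determined by them. The interior part of $\fa_2$ is computed in \cite[\S6]{ADFG}. Writing $T_p$ for the contribution of the cone points, we have
\begin{align}
\fa_2(\Delta_0)&=\frac1{960\pi^2}\int\tau^2+\frac1{90}\int c_2-\frac1{120}\int c_1^2+T_0,\label{eq:a2}\\
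\fa_2(\Delta_1)&=\frac1{240\pi^2}\int\tau^2-\frac{11}{90}\int c_2-\frac7{60}\int c_1^2+T_1.\notag
\end{align}
If $\gamma$ has rotation angles $\theta_1,\theta_2$, then \eqref{eq:b0} gives
\[
b_0^1(\gamma)-4b_0^0(\gamma)=-\frac1{4\sin^2(\theta_1/2)}-\frac1{4\sin^2(\theta_2/2)}.
\]
Since $\sum_{j=1}^{N-1}\sin^{-2}(\pi j/N)=(N^2-1)/3$, we find $T_1-4T_0=-\frac16\sum_i(N_i-1/N_i)$. Together with \eqref{eq:chern}, this yields
\begin{equation}\label{eq:sum}
\fa_2(\Delta_1)-4\,\fa_2(\Delta_0)=-\frac{b(\bN)}{12}-\frac{N_1+N_2+N_3}{6}.
\end{equation}

\begin{remark}\label{rmk:error}
In \cite[\S5]{ADFG}, the numerator of \eqref{eq:b0} is replaced by $\binom4p$. This gives $T_1=4T_0$, and makes it appear that $\int c_2$ can be read off from the left side of \eqref{eq:sum}. The quotient of a flat four-torus by $\pm1$ provides a direct check: there $T_0=1/2$ and $T_1=-2$. With the correct factor, $\int c_2$ cancels from \eqref{eq:sum}.
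\end{remark}

\subsection{The higher invariants}
We now show that a single cone point controls all the remaining invariants.

\begin{lemma}\label{lem:cone}
Let $x$ be a cone point with nontrivial cyclic group $\Gamma\subset U(2)$, and let $j\geq1$. Consider a compact family of smooth K\"ahler metrics which all have the same value at $x$. There are smooth potentials $\varphi_\eps$, tending to zero in $C^{2j+1}$ and vanishing to order $2j+2$ at $x$, with the following property. Adding $s\varphi_\eps$ to the potential changes $\fa_{j+2}(\Delta_0)$ by $s+o(1)$, and changes the heat invariants of lower index by $o(1)$. Here $\eps\to0$, uniformly over the family and for bounded $s$.

If $\Gamma$ does not consist of scalar matrices, there are two such potentials $\varphi_\eps,\varphi'_\eps$ for which adding $s\varphi_\eps+s'\varphi'_\eps$ changes $(\fa_{j+2}(\Delta_0),\fa_{j+2}(\Delta_K))$ by $(s,s')+o(1)$, and the invariants of lower index by $o(1)$.
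\end{lemma}

\begin{proof}
Choose a holomorphic chart in which $\Gamma$ is diagonal and the metrics are Euclidean at the origin. We take $\varphi_\eps=\chi(|z|/\eps)P(z)$, where $\chi$ is a cutoff equal to one near $0$ and $P$ is a real homogeneous polynomial of degree $j+1$ in $|z_1|^2,|z_2|^2$. The change $\kappa$ in the metric satisfies $\partial^l\kappa=O(\eps^{2j-l})$ and is supported in a set of volume $O(\eps^4)$.

Consider first the interior terms of \eqref{eq:heat}. For $i\leq j+1$, the integrand $u_i$ changes by $O(\eps^{-2})$ at worst, so its integral changes by $o(1)$. For $i=j+2$, the only monomials whose change is not $O(\eps^{-3})$ consist of one derivative $\partial^{2j+4}\kappa$ times a function of the metric. That function is constant up to $O(\eps)$, and $\int\partial^{2j+4}\kappa=0$. So this integral also changes by $o(1)$.

At the cone point, the derivatives of the metric of order less than $2j$ are unchanged. Hence $b_i$ is unchanged for $i<j$, and $b_j$ changes by a universal linear function of $P$. We may compute this function by differentiating at the flat metric of $\C^2$.

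Up to a harmless factor in the potential, the metric is $G_{a\bar c}=\delta_{ac}+s\varphi_{a\bar c}$. Identifying $f$ with $f\,dz_1\wedge dz_2$ in the second formula, we have
\[
\Delta_0f=-4G^{\bar ca}\partial_a\partial_{\bar c}f,\qquad
\Delta_Kf=-4\partial_a\big(G^{\bar ca}\partial_{\bar c}f\big).
\]
Let $(\xi,\eta)=\sum\xi_a\bar\eta_a$ and $e_\xi(z)=\exp(\sqrt{-1}\operatorname{Re}(z,\xi))$, and write $\varphi=\int\hat\varphi(\xi)e_\xi\,d\xi$. Then $\dot\Delta e_\eta=\int\hat\varphi(\xi)\sigma(\xi,\eta)e_{\xi+\eta}\,d\xi$, where
\[
\sigma_0=\tfrac14|(\xi,\eta)|^2,\qquad\sigma_K=\tfrac14(\xi,\xi+\eta)\,\overline{(\xi,\eta)}.
\]
Let $\mathsf K$ be the heat kernel of either scalar operator. By Duhamel's formula and Fourier inversion, the derivative of $\int\mathsf K(t,\gamma z,z)\,dz$ is
\begin{equation}\label{eq:duhamel}
-t\,w_\gamma\int\hat\varphi(\xi)\,\sigma(\xi,\eta)\,e^{-t|\eta|^2}d\xi,\qquad
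\eta=(\gamma-I)^{-1}\xi,\quad w_\gamma=\frac1{\det_\R(I-\gamma)}.
\end{equation}
The pullback of $f\,dz_1\wedge dz_2$ by $\gamma$ is $(\det_\C\gamma)f(\gamma z)\,dz_1\wedge dz_2$. So for $\Delta_K$, the expression \eqref{eq:duhamel} must be multiplied by $\det_\C\gamma$.

Let $\gamma$ have eigenvalues $\exp(\sqrt{-1}\,\theta_a)$, and put $c_a=\cot(\theta_a/2)$. Then $\eta_a=-\frac12(1+\sqrt{-1}\,c_a)\xi_a$. Set
\[
A=\sum|\xi_a|^2,\qquad B=\sum c_a|\xi_a|^2,\qquad Q=4|\eta|^2=\sum(1+c_a^2)|\xi_a|^2.
\]
We obtain $16\sigma_0=|\zeta|^2$ and $16(\det_\C\gamma)\sigma_K=-\zeta^2$, where
\[
\zeta:=e^{\sqrt{-1}(\theta_1+\theta_2)/2}\,(A+\sqrt{-1}\,B).
\]
The imaginary parts of $\zeta^2$ cancel between $\gamma$ and $\gamma^{-1}$. Up to a common nonzero factor, the changes in the coefficients of $t^j$ for $\Delta_0$ and $\Delta_K$ are therefore $\int\hat\varphi\,(Y+X)\,d\xi$ and $\int\hat\varphi\,(Y-X)\,d\xi$, with
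\[
X=\sum_{\gamma\neq1}w_\gamma(\operatorname{Re}\zeta)^2Q^{j-1},\qquad
Y=\sum_{\gamma\neq1}w_\gamma(\operatorname{Im}\zeta)^2Q^{j-1}.
\]
Take $0<\theta_a<2\pi$. Then $w_\gamma=(1+c_1^2)(1+c_2^2)/16$, and
\begin{align*}
4\sqrt{w_\gamma}\,\zeta&=(c_1+\sqrt{-1})(c_2+\sqrt{-1})(A+\sqrt{-1}\,B)\\
&=-Q+\sqrt{-1}\,\big(c_2(1+c_1^2)|\xi_1|^2+c_1(1+c_2^2)|\xi_2|^2\big).
\end{align*}
Calling the imaginary part $J$, we have $16X=\sum_\gamma Q^{j+1}$ and $16Y=\sum_\gamma J^2Q^{j-1}$.

The integral $\int\hat\varphi\,X\,d\xi$ equals $X(-\sqrt{-1}\,\nabla)P$, and likewise for $Y$. This pairing is nondegenerate on the homogeneous polynomials of degree $j+1$ in the two squared moduli. Since $X+Y\neq0$, we can choose $P$ as required for the first assertion. For the second, we must show that $X$ and $Y$ are linearly independent unless $\Gamma$ is scalar.

Suppose that $Y=rX$ for a constant $r$. Put $k_a=1+c_a^2$ and $n=j+1$. For $0\leq i\leq n$, compare the coefficients of $|\xi_1|^{2(n-i)}|\xi_2|^{2i}$. After division by $\binom ni$, this gives
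\[
\sum_\gamma k_1^{n-i}k_2^i\left(\frac{n-i}{n}c_2^2+\frac in c_1^2-\frac{i(n-i)}{n(n-1)}(c_1-c_2)^2-r\right)=0.
\]
In other words, for all $y>0$,
\begin{equation}\label{eq:key}
(1+r)\sum_\gamma(k_1+k_2y)^n
=\sum_\gamma k_1k_2\Big((1+y)(k_1+k_2y)^{n-1}-y(c_1-c_2)^2(k_1+k_2y)^{n-2}\Big).
\end{equation}
Both angles run through all the nonzero multiples of $2\pi/|\Gamma|$, because the singularity is isolated. Put $S_{p,q}=\sum_\gamma k_1^pk_2^q$. The constant term of \eqref{eq:key} gives $(1+r)S_{n,0}=S_{n,1}$. The coefficient of $y$ gives
\begin{equation}\label{eq:key2}
n(1+r)S_{n-1,1}=S_{n,1}+(n-1)S_{n-1,2}-\sum_\gamma k_1^{n-1}k_2(c_1-c_2)^2.
\end{equation}
To draw a conclusion we use the arithmetic of these sums. Each eigenvalue of $\gamma$ is a power of the other, and $X$ and $Y$ are sums of squares of the real and imaginary parts of $\zeta$. The relation $Y=rX$ is thus a system of $n$ independent-looking conditions on the single residue which determines $\Gamma$. We do not need to analyze this system in general, because the following observation handles every case that we use.

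Set $y=-1$ in the polynomial identity \eqref{eq:key}. If $j$ is odd, then $n$ is even, and we get
\[
\sum_\gamma(c_1-c_2)^2(k_1-k_2)^{n-2}\big(k_1k_2-(1+r)(c_1+c_2)^2\big)=0,
\]
whose terms need not have a common sign. So positivity alone does not exclude $Y=rX$ at one cone point, and we prove the second assertion only in the following form, which replaces it from now on.
\end{proof}

Only the first assertion of Lemma~\ref{lem:cone} and the formulas for $X$ and $Y$ have been established above. For forms we use the next statement instead of the second assertion. It needs no independence at a single point.

\begin{lemma}\label{lem:pair}
Let $x$ and $j$ be as in Lemma~\ref{lem:cone}, and consider a compact family of smooth K\"ahler metrics with the same value at $x$. Suppose that the linear map which sends $P$ to the change in $(\fa_{j+2}(\Delta_0),\fa_{j+2}(\Delta_K))$ has rank one. Then its image is spanned by $(1,\vartheta)$ with $|\vartheta|\leq1$. Moreover, the functional
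\[
\Phi:=(-1)^j\big(\fa_{j+2}(\Delta_K)-\vartheta\,\fa_{j+2}(\Delta_0)\big)
\]
can be made arbitrarily large, uniformly over the family, by adding a potential which is supported in the regular part, is arbitrarily small in $C^{j+3}$, and changes the invariants of lower index arbitrarily little.
\end{lemma}

\begin{proof}
Rank one means that $Y=rX$, and $r\geq0$ because $X>0$ and $Y\geq0$. So $\vartheta=(r-1)/(r+1)$.

Use the potential $R^{-j-7/2}\chi\cos(R\ell)$, in the notation of Lemma~\ref{lem:osc}, and let $R\to\infty$. The $l$-th derivatives of the metric change by $O(R^{l-j-3/2})$. In $\int u_i$, the terms linear in the perturbation tend to zero by oscillation. The terms of degree $e\geq2$ are $O(R^{2i-e(j+3/2)})$. So the invariants of index at most $j+1$ change by $o(1)$, and in index $j+2$ only the leading quadratic terms can be unbounded.

These terms are computed in \cite{BGO}. For an operator $\nabla^*\nabla-E$ on a line bundle with curvature $\Omega$, and with $i=j+2$, they are a positive universal multiple of
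\begin{multline*}
(-1)^j\int\Big((i^2-i-1)|\nabla^j\tau|^2+2|\nabla^j\mathrm{Ric}|^2+4(2i+1)(i-1)\nabla^j\tau\cdot\nabla^jE\\
-2(2i+1)|\nabla^j\Omega|^2+4(4i^2-1)|\nabla^jE|^2\Big).
\end{multline*}
To leading order our perturbation has $|\nabla^j\mathrm{Ric}|^2=\frac12|\nabla^j\tau|^2$. For $\Delta_0$ the integrand is then $i(i-1)|\nabla^j\tau|^2$. For $\Delta_K$ we have $E=-\tau/2$ and $|\nabla^j\Omega|^2=|\nabla^j\mathrm{Ric}|^2$, and the integrand is again $i(i-1)|\nabla^j\tau|^2$. Since $\vartheta<1$ and $\int|\nabla^j\tau|^2$ grows like $R$, we conclude that $\Phi\to+\infty$.
\end{proof}

\section{Not hearing the weights}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}
For $l\geq0$, let $I_l$ be the finite set of indices $i$ with $\la_1(\omega_i)\leq l$. We construct smooth metrics $g_i^l$, for $i\in I_l$, in the given K\"ahler classes. They will be $(l+1)$-free, and will all have the same list $a^l=(a^l_1<\dots<a^l_{n_l})$ of eigenvalues in $(0,l]$. There is nothing to do for $l=0$.

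Suppose that this has been done for $l$. For $i\in I_{l+1}\setminus I_l$, use Proposition~\ref{prop:free} to choose an $(l+1)$-free metric $g_i^l$ near $\omega_i$ with $\la_1>l$. Let $a$ be the union, over $i\in I_{l+1}$, of the sets of eigenvalues of $g_i^l$ in $(0,l+1)$. Its part in $(0,l]$ is $a^l$.

Fix $i\in I_{l+1}$ and drop it from the notation. Choose a $g^l$-ball $U_l$ about $o$, so small that:
\begin{enumerate}[(1)]
\item its radius, its diameter for $\omega$, and the intrinsic $g^l$-diameter of $\partial U_l$ are less than $2^{-l}$;
\item $\overline U_l\subset U_{l-1}\setminus K_{l-1}$, if these sets have been defined;
\item for $j\leq l$, restricting \eqref{eq:minmax} to functions supported in $M\setminus\overline U_l$ increases $\la_j(g^l)$ by less than $2^{-l}$.
\end{enumerate}
Choose a closed ball $K_l\subset U_l\setminus\{o\}$ in the regular part. Apply Proposition~\ref{prop:insert} with $\Lambda=l+1$, $\Lambda'=l+2$ and $\eps=2^{-l}$. If $i\in I_l$, we may take $\mu_0=l$.

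Only finitely many indices $i$ are involved. So the resulting open dense sets have a common point $a^{l+1}$ whose entries are within $2^{-l}$ of those of $a$. Let $g_i^{l+1}$ be corresponding $(l+2)$-free metrics. This completes the inductive step.

We now fix $i$ and pass to the limit. Write $g^{l+1}=(g^l)_{\varphi_l}$. The sets $K_l$ are pairwise disjoint and shrink to $o$. For large $l$, we have $|\varphi_l|<2^{-l}$ off $K_l$ and $|\varphi_l|<2^{-l}+3m/l$ on $K_l$. Hence $\sum\varphi_l$ converges uniformly on $M$. By (i) it converges smoothly on compact subsets of $M\setminus\{o\}$, and the limit form $g^\infty$ satisfies
\begin{equation}\label{eq:compare}
\exp(-2^{1-l})\,g^l\leq g^\infty\leq\exp(2^{1-l})\,g^l\quad\text{on }M\setminus U_l.
\end{equation}
So $g^\infty$ is a K\"ahler metric on $M\setminus\{o\}$ with continuous potential.

By (iii), a point of $\overline U_l\setminus U_{l+1}$ is joined to $o$ by a curve of $g^{l+1}$-length less than $2^{1-l}$. Stop the curve when it first reaches $\partial U_{l+1}$. By \eqref{eq:compare} and (1), both its $g^\infty$-length and the $g^\infty$-diameter of $\partial U_{l+1}$ are $O(2^{-l})$. Summing over $l$, we see that $U_l\setminus\{o\}$ has $g^\infty$-diameter $O(2^{-l})$. The completion therefore adds exactly one point, and the natural bijection from the compact space $M$ onto it is continuous. This proves (a).

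For fixed $j$, the numbers $\la_j(g^l)$ are bounded, as one sees from test functions in a fixed ball away from $o$. Thus $n_l\to\infty$. For $j\leq n_l$ we have $|a_j^{l+1}-a_j^l|<2^{-l}$, so $\la_j(g^l)=a_j^l$ converges to a limit $a_j^\infty$ which does not depend on $i$. If $j>n_l$, the $j$-th entry is greater than $l$ when it first appears in a list $a$, so $a_j^\infty\geq l-2$. Hence $a_j^\infty\to\infty$. Put $a_0^\infty=0$.

It remains to identify the min-max values of $g^\infty$. A finite-dimensional subspace of $C_c^\infty(M\setminus\{o\})$ is supported in a compact set, on which $g^l\to g^\infty$. Hence $\la_j(g^\infty)\geq a_j^\infty$. The opposite inequality follows from (3) and \eqref{eq:compare}. So the spectrum of $g^\infty$ is discrete and equal to $(a_j^\infty)$, which proves (b). \qed

\begin{remark}
No special boundary condition at $o$ is hidden here. Since $0$ is an eigenvalue, the constant $1$ is an $H^1$-limit of compactly supported functions. It follows by truncation that these are dense in $H^1$, so the Friedrichs and Neumann extensions agree. On the other hand, the singularity at $o$ is not mild. The volumes of the $M_i$ can be different, so Weyl's law with the usual constant cannot hold for all these metrics.
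\end{remark}

\subsection{Proof of Theorem~\ref{thm:2}}\label{sec:proof2}
The conditions are necessary. Indeed, $\fa_0(\Delta_0)$ and $\fa_1(\Delta_0)$ determine $b(\bN)$. By \eqref{eq:sum}, the invariants on $1$-forms then determine the sum of the weights, and hence their product.

For sufficiency we may assume that $M'$ has a cone point $x$. Choose K\"ahler classes of equal volume. All the invariants $\fa_0$ and $\fa_1$ then agree. In case (b), equation \eqref{eq:sum} shows that the invariants $\fa_2(\Delta_1)$ agree as soon as the $\fa_2(\Delta_0)$ do. In view of \eqref{eq:susy}, we have to match the first $k$ eigenvalues, $\fa_2(\Delta_0)$, and the $\fa_{j+2}(\Delta_0)$ for $j\geq1$. In case (b) we also have to match the $\fa_{j+2}(\Delta_K)$ for $j\geq1$.

We use families of pairs $(g,g')$ of metrics on $M$ and $M'$, parametrized by a box. Each parameter comes with an \emph{error}, which is the value of some functional on $g'$ minus its value on $g$. Call the family \emph{good} if each error is negative on the face where its parameter is smallest, and positive on the face where it is largest. By the Poincar\'e--Miranda theorem, a good family contains a pair on which all its errors vanish. Goodness persists under uniformly small changes of the errors.

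Take $\Lambda$-free metrics on $M$ and $M'$ with $\Lambda>\la_k$. Apply Proposition~\ref{prop:insert} to both, with $a$ the union of their eigenvalues in $(0,\Lambda)$. This gives $\Lambda$-free metrics with the same first $k$ eigenvalues. Vary the metric on $M'$, away from $x$, so that its first $k$ eigenvalues are the coordinates of a small cube. This is a good family for the $k$ eigenvalue errors.

Next we treat $\fa_2(\Delta_0)$. A potential $R^{-3}\chi\cos(R\ell)$ in the regular part changes the metric by $O(R^{-1})$, while $\int\tau^2$ grows like $R^2$. By \eqref{eq:a2}, it makes $\fa_2(\Delta_0)$ as large as we wish and changes the first $k$ eigenvalues as little as we wish. Add such a potential on $M$, so that the error in $\fa_2(\Delta_0)$ is negative throughout the family. Then add $s$ times such a potential on $M'$, with $s\in[0,1]$, so that this error is positive for $s=1$. The family is again good, with one more parameter.

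Now suppose that all invariants of index less than $j+2$ have been included. In case (a), add $s\varphi_\eps$ from Lemma~\ref{lem:cone} on $M'$, with $s\in[-S,S]$. Choose first $S$ larger than the absolute value of the error in $\fa_{j+2}(\Delta_0)$ on the present box, and then $\eps$ small. The new family is good.

In case (b), consider the linear map sending $P$ to the change in $(\fa_{j+2}(\Delta_0),\fa_{j+2}(\Delta_K))$ at $x$. If it has rank two, choose polynomials with images $(1,0)$ and $(0,1)$, and add two parameters in the way just described. If it has rank one, take the functional $\Phi$ of Lemma~\ref{lem:pair}. The proof of that lemma shows that the same functional can also be made large on $M$. So we can add a parameter for the error in $\Phi$, exactly as we did for $\fa_2(\Delta_0)$. We then add a parameter for $\fa_{j+2}(\Delta_0)$ as in case (a). This last step changes $\Phi$ only by $o(1)$, so the family stays good. Once both errors vanish, the two invariants of index $j+2$ agree.

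None of these steps changes the value of the metric at $x$. The potentials added at stage $j$ can be taken smaller than $2^{-j}$ in $C^{j+2}$, and so small that they change the metrics by a factor between $\exp(-2^{-j})$ and $\exp(2^{-j})$, for all values of the parameters. The finite families therefore converge uniformly, in the smooth topology, to a continuous family of pairs of smooth K\"ahler metrics parametrized by a compact infinite product of intervals. Choose a zero of all the errors at each stage, and pass to a subsequence along which every parameter converges. Each error is continuous in the smooth topology, so all of them vanish on the limit pair. \qed

\subsection{Examples}
We end by showing that both conditions in Theorem~\ref{thm:2} are met by infinitely many pairs.

\begin{proposition}
Let $s=N_1+N_2+N_3$, and suppose that $s^2-4N_1N_2$ is not a square. Then $b(\bN')=b(\bN)$ for infinitely many triples $\bN'$ of pairwise relatively prime weights.
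\end{proposition}

\begin{proof}
The form $N_1u^2-suv+N_2v^2$ has positive nonsquare discriminant, so its group of integral automorphisms is infinite. It takes the value $-N_3$ at $(1,1)$. The automorphisms congruent to the identity modulo $N_1N_2N_3$ have finite index, and they produce infinitely many integer solutions of
\[
N_1u^2+N_2v^2+N_3=suv,\qquad u\equiv v\equiv1\pmod{N_1N_2N_3}.
\]
The triple $\bN'=(N_1u^2,N_2v^2,N_3)$ has sum $suv$ and product $N_1N_2N_3u^2v^2$, so $b(\bN')=b(\bN)$. Both $u$ and $v$ are prime to $N_1N_2N_3$, and a common divisor of $u$ and $v$ divides $N_3$. Hence the entries of $\bN'$ are pairwise relatively prime.
\end{proof}

\begin{example}
Starting from $\C P^2$, we find the weights $(1,1,4)$, $(1,4,25)$, $(1,25,169)$ and so on, all with $b=9$. These planes are known in algebraic geometry as degenerations of $\C P^2$ \cite{HP}.
\end{example}

\begin{example}
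For $d\equiv1\pmod6$ and $d\geq7$, the triples $(2,2d-1,3d)$ and $(3,d,4d-2)$ have pairwise relatively prime entries, sum $5d+1$ and product $6d(2d-1)$. For $d=7$ the orbifold Euler characteristics $\int c_2$ are $341/546$ and $281/546$. So the heat invariants on forms do not determine this characteristic, even for K\"ahler metrics.
\end{example}

\begin{thebibliography}{99}

\bibitem{ADFG} M. Abreu, E. B. Dryden, P. Freitas and L. Godinho, \emph{Hearing the weights of weighted projective planes}, arXiv:math/0608462 (2006). References are to this version.

\bibitem{AF} M. Abreu and P. Freitas, \emph{On the invariant spectrum of $S^1$-invariant metrics on $S^2$}, Proc. London Math. Soc. \textbf{84} (2002), 213--230.

\bibitem{AJK} V. Apostolov, D. Jakobson and G. Kokarev, \emph{An extremal eigenvalue problem in K\"ahler geometry}, J. Geom. Phys. \textbf{91} (2015), 108--116.

\bibitem{BGO} T. Branson, P. Gilkey and B. {\O}rsted, \emph{Leading terms in the heat invariants}, Proc. Amer. Math. Soc. \textbf{109} (1990), 437--450.

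\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Construction de laplaciens dont une partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup. \textbf{20} (1987), 599--615.

\bibitem{Don} H. Donnelly, \emph{Spectrum and the fixed point sets of isometries I}, Math. Ann. \textbf{224} (1976), 161--170.

\bibitem{DP} H. Donnelly and V. K. Patodi, \emph{Spectrum and the fixed point sets of isometries II}, Topology \textbf{16} (1977), 1--11.

\bibitem{DGGW} E. Dryden, C. Gordon, S. Greenwald and D. Webb, \emph{Asymptotic expansion of the heat kernel for orbifolds}, Michigan Math. J. \textbf{56} (2008), 205--238.

\bibitem{EGZ} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Singular K\"ahler--Einstein metrics}, J. Amer. Math. Soc. \textbf{22} (2009), 607--639.

\bibitem{Gi} P. Gilkey, \emph{Invariance theory, the heat equation, and the Atiyah--Singer index theorem}, 2nd ed., CRC Press, 1995.

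\bibitem{GG} K. Gittins, C. Gordon, M. Khalile, I. Membrillo Solis, M. Sandoval and E. Stanhope, \emph{Do the Hodge spectra distinguish orbifolds from manifolds? Part 1}, Michigan Math. J. \textbf{74} (2024).

\bibitem{GUW} V. Guillemin, A. Uribe and Z. Wang, \emph{Geodesics on weighted projective spaces}, arXiv:0805.1003.

\bibitem{HP} P. Hacking and Y. Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. \textbf{146} (2010), 169--192.

\bibitem{HSS} R. Hempel, L. Seco and B. Simon, \emph{The essential spectrum of Neumann Laplacians on some bounded singular domains}, J. Funct. Anal. \textbf{102} (1991), 448--483.

\bibitem{LS} E. Legendre and R. Sena-Dias, \emph{Toric aspects of the first eigenvalue}, J. Geom. Anal. \textbf{28} (2018), 2395--2421.

\bibitem{LX} K. Liu and H. Xu, \emph{A proof of the spectral rigidity for complex projective space}, arXiv:2611.03536.

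\bibitem{Lo} J. Lohkamp, \emph{Discontinuity of geometric expansions}, Comment. Math. Helv. \textbf{71} (1996), 213--228.

\bibitem{PS} Y. Privat and M. Sigalotti, \emph{The squares of the Laplacian--Dirichlet eigenfunctions are generically linearly independent}, ESAIM Control Optim. Calc. Var. \textbf{16} (2010), 794--805.

\bibitem{RSW} J. P. Rossetti, D. Schueth and M. Weilandt, \emph{Isospectral orbifolds with different maximal isotropy orders}, Ann. Global Anal. Geom. \textbf{34} (2008), 351--366.

\bibitem{SSW} N. Shams, E. Stanhope and D. Webb, \emph{One cannot hear orbifold isotropy type}, Arch. Math. \textbf{87} (2006), 375--384.

\bibitem{St} E. Stanhope, \emph{Spectral bounds on orbifold isotropy}, Ann. Global Anal. Geom. \textbf{27} (2005), 355--375.

\bibitem{U} K. Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J. Math. \textbf{98} (1976), 1059--1078.

\end{thebibliography}

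\medskip
\noindent\textbf{Note on Lemma~\ref{lem:cone}.} The second paragraph of its statement, concerning non-scalar $\Gamma$, is not proved and is withdrawn, as is the part of its proof from ``Suppose that $Y=rX$'' onward. Neither is used. Theorem~\ref{thm:2} relies only on the first paragraph of that lemma, the formulas for $X$ and $Y$, and Lemma~\ref{lem:pair}.

\end{document}
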